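\documentclass[preprint,aps]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}

\title{Density of states of the two dimensional XY model: finite size error across the Kosterlitz-Thouless transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The density of states $g_L(E)$ of the XY model on a periodic square lattice of $N=L^2$ sites is compared with its limiting form $e^{N\phi(E/N)}$. We prove that $N\phi-\ln g_L$ lies between $\frac12\ln N-C$ and $C\ln N$, uniformly for $E/N$ in any closed interval inside the spectrum, the Kosterlitz-Thouless energy included. At almost every temperature it equals $\frac12\ln N+O(1)$. The proof uses a new inequality between a doubled lattice and a twisted one. This inequality shows that the total free energy differs from its bulk value by at most $\pi^2J/3$, for every size and every temperature. The densities of states of the sizes $L$ and $2L$ also give a rigorous upper bound on the transition temperature, which converges to it as $L$ grows.
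\end{abstract}
\maketitle

\section{INTRODUCTION}

The two dimensional XY model is the standard example of the Kosterlitz-Thouless (KT) transition \cite{KT,FS}, and its density of states (DOS) contains all of its zero field thermodynamics. Xu and Ma \cite{XM} computed the DOS for $L=16$, $24$ and $32$ by joining Wang-Landau sampling \cite{WL} to the harmonic approximation at the ends of the spectrum. Their data follow the scaling form $g\sim e^{N\phi(E/N)}$, and they expected $L=32$ to represent the infinite system well, except possibly at the transition. They obtained neither an error bound nor a transition temperature.

The error of the scaling form is rigorously understood only in part. The general theory \cite{Ruelle} gives $o(N)$ for $\ln g$, and a surface term $O(L)$ for the logarithm of the partition function. Local limit theorems \cite{DT} are sharper, but they need a central limit theorem for the energy as input. D'Alimonte and Lammers \cite{DL} proved that the free energy is analytic in the disordered phase. Renormalization group proofs now give the critical exponent and the essential singularity of the correlation length \cite{Oexp,Oess}, and treat the related Villain model \cite{PW}. Conformal field theory predicts a correction of order one to $\ln Z$ below the transition \cite{BCN,Has}, and there is a heuristic scaling theory for the DOS at a critical point \cite{BW}. We know of no earlier proof of a logarithmic error for the DOS, or of a bounded error for $\ln Z$, that is uniform across the transition.

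With $J=k_B=1$ the Hamiltonian is
\begin{equation}
H=-X,\qquad X=\sum_{\langle uv\rangle}\cos(\theta_u-\theta_v).
\end{equation}
All lattices are periodic, with even periods not smaller than $4$. Integrals over spins are taken with $\prod_u d\theta_u/2\pi$. We write $Z_{L_1,L_2}(\beta)=\int e^{\beta X}$ and $Z_L=Z_{L,L}$. The DOS $g_L$ is the probability density of $H$ on the $L\times L$ lattice. Rotating one sublattice by $\pi$ shows that $g_L$ and $Z_L$ are even functions. Let
\begin{equation}
f_L=\frac{\ln Z_L}{N},\qquad f=\lim_{L\to\infty}f_L,\qquad
\phi(\varepsilon)=\inf_\beta\,[f(\beta)+\beta\varepsilon]\quad(|\varepsilon|<2).
\end{equation}

In this paper we find the exact order of the error in the scaling form, Eqs.~(\ref{main}) and (\ref{sharp}). We also obtain the explicit bound (\ref{bulk}) on the partition function, and the estimator (\ref{est}) of the transition point. No simulation is used.

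Several tools come from earlier work. The use of two copies is due to Ginibre \cite{Gin}. Loop expansions of spin systems are classical \cite{BFS}; ours is a form of the two-current expansion with path reversal of van Engelenburg and Lis \cite{vEL}. Counting Eulerian orientations by loops goes back to Las Vergnas \cite{LV}, and Csikv\'ari and Imolay \cite{CI} bounded their number on a double cover from above. The new step is a lower bound for the double cover, Eq.~(\ref{twist}).

\section{CALCULATIONAL PROCEDURE}

\subsection{the partition function}

Take $\beta>0$ and two independent copies $s_u=e^{i\theta_u}$, $s'_u=e^{i\theta'_u}$ of the model on an $L_1\times L_2$ lattice. Write $Z=Z_{L_1,L_2}$. The joint Boltzmann factor of a bond $b=uv$ is
\begin{equation}
\sum_{n_b\ge0}\frac{(\beta/2)^{n_b}}{n_b!}
\left(s_u\bar s_v+\bar s_us_v+s'_u\bar s'_v+\bar s'_us'_v\right)^{n_b}.
\end{equation}
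Draw $n_b$ labelled strands on $b$, one for each factor of the power. A choice of one of the four terms attaches two signs to each end of the strand. The sign $\sigma$ is the exponent of the spin at that end. The sign $\rho$ is $+1$ for the copy $s$ and $-1$ for the copy $s'$.

Put $\tau=\rho\sigma$. Then $\sigma$ and $\tau$ each take opposite values at the two ends, and the four terms correspond to the four possible pairs of orientations $(\sigma,\tau)$. Let $\partial\sigma(u)$ and $\partial\tau(u)$ be the sums over all ends at $u$. The exponents of $s_u$ and $s'_u$ are $[\partial\sigma(u)\pm\partial\tau(u)]/2$, so
\begin{equation}\label{two}
Z^2=\sum_n w(n)\,\#\{(\sigma,\tau):\partial\sigma=\partial\tau=0\},\qquad
w(n)=\prod_b\frac{(\beta/2)^{n_b}}{n_b!}.
\end{equation}

When $\partial\sigma=0$, the number of ends at $u$ is even, say $2d_u$. A pairing $\Pi$ divides the ends at every site into pairs, and so joins the strands into closed loops. We call $(n,\sigma,\Pi,\tau)$ with $\partial\sigma=0$ a configuration, and give it the weight $w(n)/\prod_ud_u!$. A pair whose two ends have the same $\tau$ is called a defect.

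At a site $u$ there are $d_u!$ pairings without defects if $\partial\tau(u)=0$, and none otherwise. By Eq.~(\ref{two}) the configurations without defects therefore have total weight $Z^2$. Let $\mathbb P$ and $\mathbb E$ denote probability and expectation for their normalized weights. Given $(n,\sigma,\Pi)$, the variable $\tau$ is an independent fair choice of direction for each loop.

Let $S$ be the set of vertical bonds between two given neighboring rows. Call a loop odd if it has an odd number of strands on $S$. We modify the bonds of $S$ in two ways.

First let them connect each copy to the other one. The result is a single $L_1\times2L_2$ lattice. Its expansion differs only in that $\rho$ takes opposite values, and hence $\tau$ equal values, at the two ends of a strand on $S$. Along a loop without defects $\tau$ now changes sign at every pair and on every strand outside $S$. An odd loop thus admits no $\tau$, and any other loop admits two, as before. Hence
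\begin{equation}\label{cover}
Z_{L_1,2L_2}=Z^2\,\mathbb P(\text{no odd loop}).
\end{equation}

Next keep the copies separate, and add $\pi/2$ to the angle differences on $S$ in the first copy and $-\pi/2$ in the second. By the symmetry $\theta\to-\theta$ both copies have the same partition function $Z^{\rm tw}$. A strand on $S$ acquires a factor $i$ or $-i$ according to its orientation $\tau$. A loop that crosses $S$ a net number $\nu$ of times acquires $i^{\nu}$, and the average over its two directions is $\cos(\pi\nu/2)$. This vanishes for an odd loop, so
\begin{equation}\label{twist}
\left(\frac{Z^{\rm tw}}{Z}\right)^2=\mathbb E\prod_{\rm loops}\cos\frac{\pi\nu}{2}
\le\mathbb P(\text{no odd loop})=\frac{Z_{L_1,2L_2}}{Z^2}.
\end{equation}

The cost of the twist is bounded by the usual spin wave argument. Rotate the rows so that every vertical bond carries the twist $a=\pi/(2L_2)$. Jensen's inequality and $\langle\sin(\theta_u-\theta_v)\rangle=0$ give
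\[
\ln\frac{Z^{\rm tw}}{Z}\ge-\beta(1-\cos a)\sum_{\rm vertical}\langle\cos(\theta_u-\theta_v)\rangle
\ge-\frac{\pi^2\beta L_1}{8L_2}.
\]
With Eqs.~(\ref{cover}) and (\ref{twist}) we get
\begin{equation}\label{R}
0\le R(L_1,L_2)\equiv\ln\frac{Z_{L_1,L_2}^2}{Z_{L_1,2L_2}}\le\frac{\pi^2\beta L_1}{4L_2}.
\end{equation}
Doubling a square lattice in both directions gives
\begin{equation}\label{Delta}
\Delta_L\equiv4\ln Z_L-\ln Z_{2L}=2R(L,L)+R(2L,L),\qquad0\le\Delta_L\le\pi^2\beta .
\end{equation}
Since $f_L-f_{2L}=\Delta_L/(4N)$, summation over the sizes $2^jL$ yields
\begin{equation}\label{sum}
\ln Z_L-Nf=\sum_{j\ge0}4^{-j-1}\Delta_{2^jL}.
\end{equation}
We conclude that, \emph{for every real $\beta$ and every even $L\ge4$,}
\begin{equation}\label{bulk}
0\le\ln Z_L(\beta)-Nf(\beta)\le\frac{\pi^2}{3}|\beta| .
\end{equation}

\subsection{the density of states}

Let $P_\beta$ be the Gibbs measure on the $L\times L$ lattice. Under it $X$ has the density
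\begin{equation}\label{p}
p_\beta(x)=g_L(x)e^{\beta x}/Z_L(\beta).
\end{equation}
We first show that $p_\beta$ is regular on the scale $\sqrt N$. Fix $B>0$ and let $|\beta|\le B$. In this part the positive constants $c$ and $C$ depend only on $B$, and $L$ is large.

Select the bonds from $(3j,2l)$ to $(3j+1,2l)$, with $0\le j<\lfloor L/3\rfloor$ and $0\le l<L/2$. Their number is between $N/12$ and $N/6$, and no two of them touch or are joined by a bond. Condition on all spins outside them. Up to a constant, $X$ is then a sum of independent variables
\[
Y={\rm Re}\,(s_u\bar s_v+s_u\bar z+s_v\bar z'),\qquad|z|,|z'|\le3,\qquad|Y|\le7,
\]
where $(s_u,s_v)$ has a density proportional to $e^{\beta Y}$. For $|\beta|\le B+1$ this density is bounded above and below. The variance of $Y$ is at least $1/2$ at $\beta=0$, and is therefore at least $c$ in this whole range.

Let $\chi(t)$ be the characteristic function of $Y$. Integrate over $s_u$ and use $|I_0(\zeta)|\le Ce^{|{\rm Re}\,\zeta|}|\zeta|^{-1/2}$. This gives
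\[
|\chi(t)|\le C\int\left|I_0\big((\beta+it)|s_v+z|\big)\right|d\theta_v
\le C|t|^{-1/2}\int\frac{d\theta_v}{|s_v+z|^{1/2}}\le C|t|^{-1/2}.
\]
The last integral is bounded because $|s_v+z|\ge|\sin(\vartheta/2)|$, where $\vartheta$ is the angle between $s_v$ and $-z$. In particular $Y$ is not a lattice variable. As $(z,z',\beta)$ ranges over a compact set, for each $t_0>0$ the supremum of $|\chi(t)|$ over $|t|\ge t_0$ is uniformly smaller than one.

Now apply Fourier inversion, as in the standard local limit theorem \cite{Petrov}. For $|t|\le t_0$, with $t_0$ small, the product of the $\chi$'s differs from the Gaussian characteristic function by at most $CN|t|^3e^{-cNt^2}$. For $|t|>t_0$, three of the factors give an integrable function and the others give $e^{-cN}$. So the conditional density $\tilde p_\beta$ of $X$ is continuous, and it differs by at most $C/N$ from the Gaussian density with the same mean and variance. This variance is of order $N$. Averaging over the conditioning, $p_\beta$ is continuous and
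\begin{equation}\label{pup}
p_\beta(x)\le CN^{-1/2}.
\end{equation}

For a lower bound, let $\mu$ be the conditional mean of $X$, and let $\psi(h)\ge0$ be the logarithm of the conditional mean of $e^{h(X-\mu)}$. We have $\psi''\ge cN$ for $|h|\le1$. If $|x-\mu|\le cN$, the equation $\psi'(h)=x-\mu$ has a solution with $|h|\le|x-\mu|/(cN)$. The point $x$ is then the mean of $\tilde p_{\beta+h}$, and
\[
\tilde p_\beta(x)=e^{\psi(h)-h(x-\mu)}\,\tilde p_{\beta+h}(x)\ge cN^{-1/2}e^{-C(x-\mu)^2/N}.
\]
Hoeffding's inequality gives $P_\beta(|X-\mu|>6t\sqrt N)\le e^{-t^2}$ for $t\ge1$. If $|X-x|\le t\sqrt N$ has probability at least $2e^{-t^2}$, it follows that $|\mu-x|\le7t\sqrt N$ has probability at least $e^{-t^2}$. Thus, for $1\le t\le c\sqrt N$,
\begin{equation}\label{plow}
P_\beta\big(|X-x|\le t\sqrt N\big)\ge2e^{-t^2}
\quad\Longrightarrow\quad p_\beta(x)\ge N^{-1/2}e^{-Ct^2}.
\end{equation}

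We turn to the DOS. By symmetry it is enough to treat $x=N\varepsilon$ with $0\le\varepsilon\le2-\delta$, where $\delta>0$ is fixed. Then $\phi(\varepsilon)=\inf_{\beta\ge0}[f(\beta)-\beta\varepsilon]$. Confining every angle to $|\theta_u|\le a$, with $a^2=\delta/8$, gives
\[
f_L(\beta)\ge f(\beta)\ge(2-\delta/2)\beta-\ln(\pi/a).
\]
Since $f_L(0)=f(0)=0$, the minima of $f-\beta\varepsilon$ and of $f_L-\beta\varepsilon$ are attained in $[0,B]$, with $B=(2/\delta)\ln(\pi/a)$. At a minimum of the first function, Eqs.~(\ref{bulk}), (\ref{p}) and (\ref{pup}) give
\begin{equation}\label{gup}
g_L(x)\le CN^{-1/2}e^{N\phi(\varepsilon)}.
\end{equation}
In the other direction $Z_L\ge e^{Nf}$, so for every $\beta$
\begin{equation}\label{glow}
g_L(x)\ge e^{N\phi(\varepsilon)}p_\beta(x).
\end{equation}

It remains to find a $\beta$ with $p_\beta(x)\ge N^{-C}$. The danger is that the energy distribution might have two peaks with a deep valley at $x$. We exclude this by reversing loops one strand at a time, in the manner of the canonical paths of Jerrum and Sinclair \cite{JS}.

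Let $M$ and $M'$ be the numbers of strands belonging to the first and the second copy, and put $|n|=M+M'$. Under $\mathbb P$ they are independent and take even values, with
\begin{equation}\label{M}
\mathbb P(M=k)=\frac{\beta^k}{k!\,Z}\int X^k .
\end{equation}
On a lattice of $V$ sites $|X|\le2V$, so $\mathbb E\,e^{|n|}=[Z(e\beta)/Z(\beta)]^2\le e^{7\beta V}$. Therefore
\begin{equation}\label{tail}
\mathbb P(|n|>K)\le e^{-V},\qquad K=\lceil(7\beta+1)V\rceil .
\end{equation}

Consider the configurations with $|n|\le K$ and exactly two defects, a pair $(+,+)$ at $u$ and a pair $(-,-)$ at $v$. They have $\partial\tau=2\delta_u-2\delta_v$. For given $(n,\sigma,\tau)$ the number of such pairings, divided by the product of all the factorials $d!$, is $(d_u+1)(d_v+1)/4$ if $u\ne v$ and $d_u(d_u-1)/4$ if $u=v$. Both numbers are at most $K^2$.

After this bound we may drop the restriction on $|n|$. The remaining sum over $(n,\sigma,\tau)$ is the expansion of two independent copies with $\bar s_us_v$ inserted in the first and $s_u\bar s_v$ in the second. Let $G(u,v)=\langle s_u\bar s_v\rangle\in[0,1]$. The total weight $W_{uv}$ of these configurations, and its part $W_{uv}(k)$ with $M=k$, obey
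\begin{align}
W_{uv}&\le K^2Z^2G(u,v)^2,\label{W}\\
W_{uv}(k)&\le K^2Z\,\frac{\beta^k}{k!}\int\bar s_us_vX^k\le K^2Z^2\,\mathbb P(M=k)\qquad(k\text{ even}).\label{Wk}
\end{align}
The last step uses $X^k\ge0$.

Take a configuration without defects that has $M\le k\le M'$ and $|n|\le K$. Order its strands by a rule depending only on $(n,\Pi)$, loop after loop and consecutively along each loop. Reverse $\tau$ on the strands in this order. Each step moves one strand to the other copy, and at the end $M$ and $M'$ have been exchanged. At some step, therefore, the first copy has exactly $k$ strands.

At that step at most one loop is partly reversed. So there is either no defect, or one pair $(+,+)$ and one pair $(-,-)$. The weight has not changed, and the starting configuration is determined by the new one and the number of steps. For even $k$, Eqs.~(\ref{tail}) and (\ref{Wk}) now give
\begin{equation}\label{valley}
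\mathbb P(M\le k)\,\mathbb P(M\ge k)\le(K+1)(1+K^2N^2)\,\mathbb P(M=k)+e^{-N}.
\end{equation}

Choose $\beta\in[0,B]$ to minimize $f_L-\beta\varepsilon$, so that $\langle X\rangle=x$. Integration over one sublattice gives $Z_L(\beta)\le I_0(4\beta)^{N/2}\le e^{2\beta^2N}$. By convexity and $f_L\ge0$,
\begin{equation}\label{small}
x=Nf_L'(\beta)\le8\beta N .
\end{equation}
Put $\gamma=\beta\sqrt N$. If $\gamma\le\sqrt{\ln N}$, then $x\le8\sqrt{N\ln N}$. Under $P_0$ the variable $X$ has mean zero and variance $N$. Chebyshev's inequality and Eq.~(\ref{plow}) with $t=10\sqrt{\ln N}$ then give $p_0(x)\ge N^{-C}$, which is enough.

Suppose now that $\gamma>\sqrt{\ln N}$. We have $\mathbb EM=\beta x$ and $\mathbb EM(M-1)\le4B^2N^2$. Take an even $k\ge0$ with $|k-\beta x|\le1$. Markov's inequality gives $\mathbb P(M\le k)\ge1/(k+2)$. Also
\[
1\le\mathbb E(M-k+2)\le\mathbb E\big[(M+2)\mathbf 1_{M\ge k}\big],
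\]
so $\mathbb P(M\ge k)\ge cN^{-2}$ by the Schwarz inequality. Eq.~(\ref{valley}) then gives $\mathbb P(M=k)\ge cN^{-8}$. Using the symmetry of $g_L$ in Eq.~(\ref{M}), this becomes
\begin{equation}\label{poisson}
cN^{-8}\le2\left\langle\mathbf 1_{X>0}\,e^{-\beta X}\frac{(\beta X)^k}{k!}\right\rangle .
\end{equation}

The Poisson weight in this average is at most $1$. By the Chernoff bound it is also at most $\exp[-y^2/(2k+2y)]$, where $y=|\beta X-k|$. Let $t=72\sqrt{\ln N}$. If $|X-x|>t\sqrt N$, then $y\ge\gamma t/2$, while $k\le9\gamma^2$ by Eq.~(\ref{small}). Hence
\[
\frac{y^2}{2k+2y}\ge\min\left(\frac{y^2}{4k},\frac y4\right)
\ge\min\left(\frac{t^2}{144},\frac{\gamma t}{8}\right)\ge9\ln N .
\]
Such values of $X$ contribute at most $2N^{-9}$ to Eq.~(\ref{poisson}). For large $L$ we get $P_\beta(|X-x|\le t\sqrt N)\ge N^{-9}\ge2e^{-t^2}$, and Eq.~(\ref{plow}) gives $p_\beta(x)\ge N^{-C}$.

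Together with Eqs.~(\ref{gup}) and (\ref{glow}), this proves the main result. \emph{For every $\delta>0$ there are $C$ and $L_0$ such that, for all even $L\ge L_0$ and all $|E|\le(2-\delta)N$,}
\begin{equation}\label{main}
\tfrac12\ln N-C\le N\phi(E/N)-\ln g_L(E)\le C\ln N .
\end{equation}
The error of $N^{-1}\ln g_L$ is thus exactly of order $(\ln N)/N$. Nothing was assumed about the specific heat or the nature of the transition.

Where the specific heat is finite, the coefficient can be found too. Suppose that for some $\beta_0\ge0$, some $\kappa$ and all small $|h|$,
\begin{equation}\label{regular}
f(\beta_0+h)\le f(\beta_0)+hf'(\beta_0)+\kappa h^2 .
\end{equation}
This holds for almost every $\beta_0$ because $f$ is convex. It holds throughout the disordered phase because $f$ is analytic there \cite{DL}. Put $x=Nf'(\beta_0)$ and $h=\pm N^{-1/2}$. Eq.~(\ref{bulk}) gives
\[
\big\langle e^{h(X-x)}\big\rangle_{\beta_0}
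=e^{-hx}\frac{Z_L(\beta_0+h)}{Z_L(\beta_0)}\le e^{\kappa+\pi^2(\beta_0+1)/3}.
\]
So $P_{\beta_0}(|X-x|\le t\sqrt N)\ge1/2$ for a large $t$ independent of $L$. Eqs.~(\ref{pup}) and (\ref{plow}) show that $\sqrt N\,p_{\beta_0}(x)$ is bounded above and below. We insert this and Eq.~(\ref{bulk}) in Eq.~(\ref{p}). \emph{Whenever Eq.~(\ref{regular}) holds and $\varepsilon=\pm f'(\beta_0)$,}
\begin{equation}\label{sharp}
\ln g_L(N\varepsilon)=N\phi(\varepsilon)-\tfrac12\ln N+O(1).
\end{equation}

\subsection{thermodynamic quantities}

Let $F_L=-Tf_L$ and $F=-Tf$ be the free energies per site. In Eq.~(\ref{bulk}) the temperature then cancels:
\begin{equation}\label{F}
0\le F(T)-F_L(T)\le\frac{\pi^2}{3N}\qquad\text{for all }T>0 .
\end{equation}
For $L=32$ the right side is less than $0.0033$. The expectation of Ref.~\cite{XM} is therefore correct for the free energy, even at the transition.

Let $\phi_L(\varepsilon)=\inf_\beta[f_L(\beta)+\beta\varepsilon]$ be the canonical entropy calculated from the finite DOS. For $\varepsilon\le0$ the infimum may be taken over $\beta\ge0$, and Eq.~(\ref{bulk}) gives
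\begin{equation}\label{S}
\phi(\varepsilon)\le\phi_L(\varepsilon)\le\phi\Big(\varepsilon+\frac{\pi^2}{3N}\Big),
\qquad-2<\varepsilon\le-\frac{\pi^2}{3N}.
\end{equation}
This bound holds down to the ground state. The internal energy per site is $U=-f'$. By convexity and Eq.~(\ref{bulk}), both of its one-sided values satisfy, for every $h>0$,
\begin{equation}
\frac{f_L(\beta)-f_L(\beta-h)}{h}-\frac{\pi^2\beta}{3Nh}\le-U\le
\frac{f_L(\beta+h)-f_L(\beta)}{h}+\frac{\pi^2\beta}{3Nh}.
\end{equation}

\subsection{the transition temperature}

Let $G_\infty$ be the correlation function of the infinite lattice, taken as a limit of free boxes. The mass is $m(\beta)=-\lim_{j\to\infty}j^{-1}\ln G_\infty(0,(0,j))$. It is nonincreasing in $\beta$. There is a $\beta_c\in(0,\infty)$ such that $m>0$ for $\beta<\beta_c$ and $m=0$ for $\beta\ge\beta_c$ \cite{FS,vEL}.

We use three known inequalities \cite{Gin,Lieb,Riv,vEL}. The first is that $G$ increases when bonds are added. The second is $G(u,w)\ge G(u,v)G(v,w)$. The third, due to Lieb and Rivasseau, is
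\begin{equation}\label{LR}
G(u,v)\le\sum_{w\in\partial\Lambda}G_\Lambda(u,w)\,G(w,v).
\end{equation}
Here $\Lambda$ is a box of $(2r+1)^2$ sites centered at $u$ and not containing $v$. The set $\partial\Lambda$ consists of its $8r$ boundary sites, and $G_\Lambda$ is the correlation in the isolated box.

Put $\Phi_r=\sum_{w\in\partial\Lambda}G_\Lambda(0,w)$. Iteration of Eq.~(\ref{LR}) gives $\Phi_r\ge e^{-mr}$. For $w$ on the top side of the box, the first two inequalities and reflection in that side give $G_\Lambda(0,w)^2\le G_\infty(0,(0,2r))\le e^{-2mr}$. Thus
\begin{equation}\label{Phi}
e^{-mr}\le\Phi_r\le8r\,e^{-mr}.
\end{equation}
From now on $r=L/2-1$.

The row-to-row transfer operator of width $L_1$ is positive semidefinite, because $e^{\beta\cos\theta}$ has positive Fourier coefficients. Let $\lambda_0>\lambda_1\ge\dots$ be its eigenvalues, and put $q_j=\lambda_j^{L_2}/Z_{L_1,L_2}$. Then $\sum_jq_j=1$ and
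\begin{equation}\label{pur}
e^{-R(L_1,L_2)}=\sum_jq_j^2\le q_0 .
\end{equation}
The leading eigenvector is rotation invariant, so its product with a spin $s_u$ is orthogonal to it. On the infinite cylinder of width $L$ it follows that $G(0,(0,2r))\le(\lambda_1/\lambda_0)^{2r}$.

Some $w$ on the top side of the box has $G_\Lambda(0,w)\ge\Phi_r/(8r)$. The reflection argument above then gives $G(0,(0,2r))\ge[e^{-mr}/(8r)]^2$ on the cylinder. Since $L/r=2+2/r$, there is an absolute constant $c>0$ such that
\begin{equation}\label{Rlow}
R(L,L)\ge\ln\left[1+(\lambda_1/\lambda_0)^L\right]\ge cL^{-2}e^{-mL}.
\end{equation}

For an upper bound we return to the loops, on the lattices $L\times L$ and $2L\times L$. An odd loop winds around the vertical direction, so it visits two sites $u,v$ whose rows differ by $L/2$. Reverse $\tau$ on an arc between them, chosen by a rule depending only on $(n,\Pi)$. This map is injective, preserves the weight, and creates two defects, at $u$ and $v$.

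There are at most $4L^3$ such ordered pairs of sites, and each has $G(u,v)\le\Phi_r$ by Eq.~(\ref{LR}). Eqs.~(\ref{tail}) and (\ref{W}) therefore bound the probability of an odd loop by $4L^3K^2\Phi_r^2+e^{-N}$. By Eq.~(\ref{cover}) this probability is $1-e^{-R}$, and by Eq.~(\ref{R}) we have $R\le e^{\pi^2\beta/2}(1-e^{-R})$. With Eqs.~(\ref{Delta}), (\ref{Phi}) and (\ref{Rlow}) we obtain, for $0<\beta\le B$,
\begin{equation}\label{mass}
cL^{-2}e^{-mL}\le\Delta_L\le C\left(L^9e^{-(L-2)m}+e^{-N}\right),
\end{equation}
where $C$ depends only on $B$.

To get a numerical threshold we apply the purity bootstrap. It was introduced in the proof of the Haldane gap \cite{Ohal}; see also Refs.~\cite{Grover,Lu}. Doubling $L_2$ replaces the $q_j$ by their normalized squares. With $R=R(L_1,L_2)$ this gives
\[
1-e^{-R(L_1,2L_2)}=2e^{2R}\sum_{j<l}q_j^2q_l^2
\le2e^{2R}\Big(\sum_{j<l}q_jq_l\Big)^2=\tfrac12(e^R-1)^2 .
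\]
Thus $R(L_1,2L_2)\le\Psi(R)$, where $\Psi(y)=-\ln[1-\frac12(e^y-1)^2]$, whenever $\Psi(R)$ is defined. Put $y_L=R(2L,L)$. The symmetry $Z_{L_1,L_2}=Z_{L_2,L_1}$ gives
\[
R(4L,L)=2R(2L,L)-2R(L,2L)+R(2L,2L)\le2y_L+\Psi(y_L),
\]
and hence $y_{2L}\le\Psi(2y_L+\Psi(y_L))$.

The right side is a power series in $y_L$ with nonnegative coefficients and no constant or linear term. At $y_L=1/5$ we have $\Psi(0.2)<0.025$ and $\Psi(0.425)<0.16$. So $y_L\le1/5$ implies $y_{2L}\le4y_L^2$, and by induction $4y_{2^jL}\le(4/5)^{2^j}$. For $L'=2^{j+1}L$ this gives
\[
R(L',L')\le\Psi(y_{L'/2})\le4y_{L'/2}^2\le(4/5)^{L'/L}.
\]
We compare with Eq.~(\ref{Rlow}) as $j\to\infty$, and use $y_L\le\Delta_L$. The result is
\begin{equation}\label{crit}
\Delta_L(\beta)\le\tfrac15\quad\Longrightarrow\quad m(\beta)\ge\frac{\ln(5/4)}{L}.
\end{equation}

In particular $\Delta_L>1/5$ for all $L$ when $\beta\ge\beta_c$. Eq.~(\ref{sum}) then shows that the order of the bound (\ref{bulk}) in $L$ cannot be improved:
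\begin{equation}
\frac1{15}\le\ln Z_L-Nf\le\frac{\pi^2\beta}{3}\qquad(\beta\ge\beta_c).
\end{equation}

The function $\Delta_L(\beta)$ is determined by $g_L$ and $g_{2L}$. It is continuous and vanishes at $\beta=0$, so the equation $\Delta_L=1/5$ has a positive root. By Eqs.~(\ref{mass}) and (\ref{crit}), \emph{every positive root $\beta_L$ satisfies}
\begin{equation}\label{est}
\beta_L<\beta_c,\qquad\frac{\ln(5/4)}{L}\le m(\beta_L)\le\frac{C\ln L}{L},\qquad
\lim_{L\to\infty}\beta_L=\beta_c .
\end{equation}
The rate follows from the theorem of Ref.~\cite{Oess}, which we use only here. It states that $\sqrt{\beta_c-\beta}\,\ln[1/m(\beta)]\to A\in(0,\infty)$ as $\beta\uparrow\beta_c$. Eq.~(\ref{est}) then gives $\beta_c-\beta_L\sim A^2/(\ln L)^2$.

\section{CONCLUSIONS}

We proved that the scaling form of the DOS of the two dimensional XY model holds with an error of exact order $(\ln N)/N$ in the entropy per site, uniformly through the KT transition. The free energy per site has an error of at most $\pi^2/(3N)$ at every temperature. The DOS of two lattice sizes gives an upper bound on the transition temperature that converges to it.

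Two limitations remain. The constants in Eq.~(\ref{main}) grow as the ends of the spectrum are approached, although Eqs.~(\ref{F}) and (\ref{S}) stay uniform there. Also, the coefficient $1/2$ in Eq.~(\ref{sharp}) is proved only under the condition (\ref{regular}). On a possible exceptional set of temperatures, of measure zero, we have only the bounds (\ref{main}).

\end{document}
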